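\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Modulating traveling fronts for the Swift--Hohenberg equation with a conservation law: the optimal range of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

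\begin{document}
\maketitle

\begin{abstract}
We study the Swift--Hohenberg equation coupled to a conservation law, at distance $\alpha>0$ from its Turing instability. Hilder constructed modulating traveling fronts for small coupling $\gamma$ and speeds above $4\sqrt\alpha$, and conjectured that they exist for all $\gamma>-3$. We prove this conjecture for every unstable wave number and every speed $c\ge2\sqrt\alpha$, uniformly as $\gamma\to\infty$ and as $c\to\infty$. We then ask whether a condition on the speed is needed at all. Small fronts with critical wave number exist at every speed $c_0\sqrt\alpha$, $c_0>0$, if and only if $-3<\gamma\le3/5$. For $\gamma>3/5$ slow fronts do not exist, and we locate the transition up to an absolute factor. The proofs combine a reduction by Fourier multipliers with a nested family of trapping regions for the reduced equations.
\end{abstract}

\section{Introduction}

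When a homogeneous state of an extended system becomes unstable to a periodic pattern, the pattern is often laid down behind an interface that moves into the unstable region. Such an interface is modeled by a \emph{modulating traveling front}. For a system with two components, this is a bounded classical solution
\begin{equation}\label{ansatz}
(u,v)(t,x)=(\cU,\cV)(x-ct,kx),
\end{equation}
whose profile $(\cU,\cV)(\xi,p)$ is $2\pi$-periodic in $p$ and satisfies, uniformly in $p$,
\begin{equation}\label{bc}
\lim_{\xi\to+\infty}(\cU,\cV)=(0,0),\qquad \lim_{\xi\to-\infty}(\cU,\cV)=(u_\per,v_\per),\qquad u_\per\not\equiv0 .
\end{equation}
We call $c>0$ the speed and $k>0$ the wave number. For the Swift--Hohenberg equation such fronts go back to Collet and Eckmann \cite{CE86} and to Eckmann and Wayne \cite{EW91}. The center manifold method of \cite{EW91} has since been applied to the Taylor--Couette problem \cite{HS99}, to a nonlocal Fisher--KPP equation \cite{FH15} and to planar patterns \cite{DSSS03,HJ26}.

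A conserved quantity, such as the fluid height in B\'enard--Marangoni convection, adds a neutral mode at wave number zero. The amplitude equation is then a Ginzburg--Landau equation coupled to a conservation law \cite{MC00}, and its fronts can no longer be read off from a phase plane. Modulating fronts in this setting were first constructed by Hilder \cite{Hil20}, for weak coupling. The extension to a dispersive model \cite{Hil22} also assumes weak coupling, and \cite{HJ25} treats fast fronts in a thin-film model. Here we remove the weak coupling assumption from \cite{Hil20}, and we show that strong coupling excludes slow fronts.

\subsection{The problem and main results}

The system considered in \cite{Hil20} is
\begin{equation}\label{sys}
\begin{aligned}
\partial_tu&=-(1+\partial_x^2)^2u+\alpha u+uv-u^3,\\
\partial_tv&=\partial_x^2v+\gamma\,\partial_x^2(u^2),
\end{aligned}
\end{equation}
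with $x\in\R$ and real $u,v,\alpha,\gamma$. Theorem 1.1 of \cite{Hil20} gives fronts with $k=1$, $\alpha=\eps^2\alpha_0$ and $c=\eps c_0$, provided that $c_0^2>16\alpha_0>0$ and that $\eps$ and $|\gamma|$ are small. On the basis of numerical experiments, it is conjectured in \cite[Remark 1.2]{Hil20} that the result holds for all $\gamma>-3$.

The linear growth rate of the wave number $k$ is
\[
\lambda:=\alpha-(1-k^2)^2 .
\]
For $\gamma>-3$ we put
\[
\kappa:=\frac{2\gamma}{3+\gamma}\in(-\infty,2),\qquad
c_\gamma:=\begin{cases}0,&-3<\gamma\le3/5,\\[1mm] \dfrac{5\gamma-3}{2\gamma},&\gamma>3/5.\end{cases}
\]

\begin{theorem}\label{thm:ex}
Let $\gamma_0>-3$ and $\delta>0$. There are $\alpha_*>0$ and $C<\infty$ with the following property. If $0<\alpha<\alpha_*$, $\gamma\ge\gamma_0$, $\lambda>0$ and
\begin{equation}\label{speed}
c\ge\delta\sqrt\alpha,\qquad c\ge\min\{c_\gamma,2\}\sqrt\lambda,
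\end{equation}
then \eqref{sys} has a modulating traveling front with speed $c$ and wave number $k$. With $X=\lambda(x-ct)/c$, it has the form
\begin{equation}\label{form}
\begin{aligned}
u&=\sqrt{\frac{\lambda}{3+\gamma}}\,\Big[2\Re\big(a(X)e^{ikx}\big)+r_u\Big],\\
v&=\kappa\lambda\Big[z(X)-\Re\big(a(X)^2e^{2ikx}\big)+r_v\Big],
\end{aligned}
\qquad\quad |r_u|+|r_v|\le C\sqrt\alpha .
\end{equation}
Here $(a,z)$ is a solution of the reduced system \eqref{red} connecting $(1,0)$ to $(0,0)$. If $k=1$, then $a$ is real.
\end{theorem}

Neither the restriction on $\gamma$ nor the second condition in \eqref{speed} can be dropped.

\begin{theorem}\label{thm:non}\leavevmode
\begin{enumerate}
\item[(i)] Let $\gamma\le-3$. There is $r_*>0$ such that, for all small $\alpha>0$, the system \eqref{sys} has no modulating traveling front with $\lambda\ge0$ and $\sup|u|\le r_*$.
\item[(ii)] Let $\gamma>3/5$, $0<c_0\le c_\gamma/50$ and $K<\infty$. For all small $\alpha>0$, the system \eqref{sys} has no modulating traveling front with $k=1$, $c=c_0\sqrt\alpha$ and $\sup|u|\le K\sqrt\alpha$.
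\end{enumerate}
\end{theorem}

In the setting of \cite{Hil20} the two theorems give the following.

\begin{cor}\label{cor}
Fix $\alpha_0>0$ and let $k=1$, $\alpha=\eps^2\alpha_0$, $c=\eps c_0$. Say that \emph{small fronts exist} if, for all small $\eps>0$, there is a modulating traveling front with $\sup|u|=\cO(\eps)$.
\begin{enumerate}
\item[(a)] Small fronts exist for every $c_0\ge2\sqrt{\alpha_0}$ if and only if $\gamma>-3$.
\item[(b)] Small fronts exist for every $c_0>0$ if and only if $-3<\gamma\le3/5$.
\item[(c)] For $\gamma>3/5$, small fronts exist if $c_0\ge c_\gamma\sqrt{\alpha_0}$ and do not exist if $c_0\le c_\gamma\sqrt{\alpha_0}/50$.
\end{enumerate}
\end{cor}

\begin{rem}
The number $\alpha_*$ in Theorem \ref{thm:ex} is uniform as $\gamma\to\infty$, where the center manifold of \cite{Hil20} shrinks to a point. It is also uniform as $c\to\infty$ and up to the edge of the unstable band. The theorem covers the linear spreading speed $4\sqrt\alpha\,(1+o(1))$ for every $\gamma>-3$. We do not determine the exact transition in part (c), see Section \ref{sec:disc}.
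\end{rem}

The proof has two parts. First we reduce \eqref{sys} to an ordinary differential equation. For $k=1$ this is a rescaling of the reduced system derived in \cite{Hil20}, and we follow that paper in integrating the conservation law once. We do not use a center manifold. Along a front, $v$ is the image of $u^2$ under a uniformly bounded Fourier multiplier. The problem is therefore a scalar cubic equation, which we solve by a contraction argument. Rescaled multipliers were used in place of center manifolds by Scheel and Tao \cite{ST19} for spikes, and together with a far-field decomposition by Monteiro and Yoshinaga \cite{MY18} for stationary interfaces.

Second, we find heteroclinic orbits without perturbing from $\gamma=0$. A Lyapunov function suffices if $\gamma\le0$ or $c\ge2\sqrt\lambda$. For slow fronts and $\gamma>0$, the conserved mode feeds energy into the oscillations of the amplitude. It wins against the damping when $3\kappa>1$, which means $\gamma>3/5$. Below this value we construct trapping regions indexed by a bound on the amplitude, and we slide the bound to zero. For $k=1$ the reduced system is of Lorenz type, and the threshold resembles the criterion of Leonov and Chen for homoclinic orbits in the Lorenz system, see \cite{Che96,LMKM18}. We use no result from these works.

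\subsection{Outline}
Section \ref{sec:per} treats the periodic states and proves Theorem \ref{thm:non}(i). Section \ref{sec:red} relates fronts of \eqref{sys} to orbits of the reduced system, in both directions. Section \ref{sec:ode} analyzes that system and completes the proofs. Open questions are collected in Section \ref{sec:disc}, and the symbol estimates are proved in Appendix \ref{app}.

\section{Amplitude equation and periodic equilibria}\label{sec:per}

For $\alpha=\eps^2\alpha_0$, the formal amplitude system of \eqref{sys} is \cite[Section 2]{Hil20}
\[
\partial_TA=4\partial_Y^2A+\alpha_0A+AB-(3+\gamma)|A|^2A,\qquad \partial_TB=\partial_Y^2\big(B+2\gamma|A|^2\big),
\]
where $Y=\eps x$, $T=\eps^2t$, and $A$ and $B$ are the amplitudes of $\eps e^{ix}$ in $u$ and of $\eps^2$ in $v$. It suggests that patterns with $B=0$ require $\gamma>-3$. We verify that the state behind a front has zero mean in $v$, and we settle the borderline case $\gamma=-3$. The mean with respect to $p$ is denoted by a subscript $0$.

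\begin{lem}\label{lem:mean}
For every modulating traveling front, $(u_\per,v_\per)(kx)$ is a stationary solution of \eqref{sys}, $(v_\per)_0=0$, and
\begin{equation}\label{mean}
\partial_\xi(\cV+\gamma\cU^2)_0+c\,\cV_0=0 .
\end{equation}
\end{lem}
\begin{proof}
Stationarity follows by letting $\xi\to-\infty$ in the weak form of \eqref{sys}. Averaging the second equation over $p$ shows that the left side of \eqref{mean} is constant. Hence $\partial_\xi(\cV+\gamma\cU^2)_0$ has limits at $\pm\infty$. They vanish because $(\cV+\gamma\cU^2)_0$ is bounded. The limit at $+\infty$ shows that the constant is zero, and the limit at $-\infty$ gives $(v_\per)_0=0$.
\end{proof}

\begin{lem}\label{lem:per}
For each $\gamma\in\R$ there is $r_*>0$ such that the following holds for small $\alpha>0$ and $\lambda\ge0$. Let $(u,v)(kx)$ be a stationary solution, $2\pi$-periodic in $p=kx$, with $v_0=0$ and $0<\sup|u|\le r_*$. Then the modulus $A$ of the first Fourier coefficient of $u$ is positive, and
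\begin{equation}\label{bif}
\lambda=(3+\gamma)A^2-\frac{3(1+\gamma)^2}{L_3}A^4+\cO(A^6),\qquad L_3=(1-9k^2)^2-\alpha>0 .
\end{equation}
\end{lem}
\begin{proof}
The second equation gives $v=\gamma(u^2)_0-\gamma u^2$. Thus
\[
Lu=\gamma(u^2)_0\,u-(1+\gamma)u^3,\qquad L=(1+k^2\partial_p^2)^2-\alpha .
\]
After a translation, $u=2A\cos p+h$, where $h$ contains no modes $\pm1$. On the other modes $L^{-1}$ is uniformly bounded in $L^\infty$, since the reciprocals of its eigenvalues are uniformly summable. Hence $\|h\|_\infty\le C\|u\|_\infty^3$. For small $r_*$ this gives $A>0$ and $h=\cO(A^3)$, and then $h=-2(1+\gamma)L_3^{-1}A^3\cos3p+\cO(A^5)$. The coefficient of $e^{ip}$ in the equation reads
\[
-\lambda A=2\gamma A^3-3(1+\gamma)\big(A^3-(1+\gamma)L_3^{-1}A^5\big)+\cO(A^7),
\]
which is \eqref{bif}.
\end{proof}

For $\gamma\le-3$ and small $A>0$, the right side of \eqref{bif} is negative. Together with Lemma \ref{lem:mean}, this proves Theorem \ref{thm:non}(i).

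\section{Formulation of the problem and reduction}\label{sec:red}

Throughout this section $\gamma>-3$, $\lambda>0$, $\eps:=\sqrt\alpha$ is small, and $c\ge\delta\eps$ for a fixed $\delta\in(0,1]$.

\subsection{Rescaled formulation and symbols}

Define
\[
\eta=\frac\lambda c\le\frac\eps\delta,\qquad s=\frac{4\lambda}{c^2},\qquad \tau=\frac{4k(k^2-1)}{c},\qquad \pi=(s,\tau,\kappa).
\]
Then $(s,\tau)$ lies in the rectangle $Q_\delta=[0,4/\delta^2]\times[-8/\delta,8/\delta]$. We set $X=\eta(x-ct)$, $p=kx$ and
\[
u=\sqrt{\frac{\lambda}{3+\gamma}}\;U(X,p),\qquad v=\lambda V(X,p).
\]
With $D=\eta\partial_X+k\partial_p$, the system \eqref{sys} becomes
\begin{equation}\label{scaled}
\begin{aligned}
-\partial_XU+\lambda^{-1}\big[(1+D^2)^2-\alpha\big]U&=UV-\tfrac{2-\kappa}{6}U^3,\\
(D^2+\lambda\partial_X)V&=-\tfrac\kappa2D^2(U^2).
\end{aligned}
\end{equation}
On $e^{\zeta X+inp}$ the operator $D$ acts as multiplication by $D_n=\eta\zeta+ink$. We introduce the symbols
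\[
\ell_n(\zeta)=-\zeta+\frac{(1+D_n^2)^2-\alpha}{\lambda},\qquad G_n=\frac1{\ell_n},\qquad M_n(\zeta)=\frac{D_n^2}{D_n^2+\lambda\zeta}.
\]
In $M_0$ a factor $\zeta$ cancels, which corresponds to \eqref{mean}, and we obtain $M_0=s\zeta/(s\zeta+4)$. The limiting symbols depend only on $(s,\tau)$. They are
\[
\ell^0_{\pm1}=-s\zeta^2-(1\pm i\tau)\zeta-1,\qquad
G^0_n=\begin{cases}1/\ell_n^0,&n=\pm1,\\0,&n\ne\pm1,\end{cases}\qquad
M_n^0=\begin{cases}M_0,&n=0,\\1,&n\ne0.\end{cases}
\]
We write $\av\zeta=1+|\zeta|$.

\begin{lem}\label{lem:sym}
There are $\beta_0>0$ and $C<\infty$, depending only on $\delta$, such that for small $\eps$, all $n\in\Z$ and $|\Re\zeta|\le\beta_0$,
\begin{gather*}
|G_n|\le C\av\zeta^{-1},\qquad |M_n|\le C,\qquad |G_n|\le C\eps\quad(n\ne\pm1),\\
|G_n-G_n^0|\le C\eps\av\zeta^2,\qquad |M_n-M_n^0|\le C\eps\av\zeta .
\end{gather*}
For all $(s,\tau)\in Q_\delta$ we have $|G_n^0|\le C\av\zeta^{-1}$ and $|M_n^0|\le C$. As functions of $(s,\tau)\in Q_\delta$, the symbols $G_n^0$ and $M_n^0$ have Lipschitz constants at most $C$ and $C\av\zeta$, respectively.
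\end{lem}

The proof is given in Appendix \ref{app}. Let $G,M,G^0,M^0$ be the corresponding multipliers, and set
\[
N(U)=-\tfrac{2-\kappa}6U^3-\tfrac\kappa2\,U\,M(U^2),\qquad F(U)=G\,N(U).
\]
Define $N^0$ and $F^0_\pi$ in the same way from $M^0$ and $G^0$. A fixed point $U$ of $F$ yields a solution of \eqref{scaled}, with $V=-\frac\kappa2M(U^2)$.

A fixed point of $F^0_\pi$ has the form $U=a(X)e^{ip}+c.c.$ With $z=-M_0(\partial_X)|a|^2$, the coefficient of $e^{ip}$ in $N^0(U)$ is $\kappa az-|a|^2a$. So the fixed point equation is the \emph{reduced system}
\begin{equation}\label{red}
sa''+(1+i\tau)a'+a\big(1-|a|^2+\kappa z\big)=0,\qquad sz'+4z=-s(|a|^2)' .
\end{equation}
We regard it as a real first order system, for $(a,a',w)$ with $w=z+|a|^2$ if $s>0$, and for $a$ alone if $s=0$. The origin is a sink. Indeed, the zeros of $\ell_1^0$ lie in the left half plane for $\tau=0$, and they never meet the imaginary axis. A \emph{reduced front} is a solution of \eqref{red} such that $(a,a',z)$ converges exponentially to $(1,0,0)$ as $X\to-\infty$ and to $(0,0,0)$ as $X\to+\infty$.

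\subsection{The function space}

Fix a smooth real function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. For $0<\beta\le\beta_0$ and $j\ge1$, let $H^j_\beta$ consist of the complex functions $f$ for which both $e^{\beta X}f$ and $e^{-\beta X}f$ belong to $H^j(\R)$. We set $E^j=\R\chi\oplus H^j_\beta$ and
\[
\cX^j=\Big\{U=\sum_{n\in\Z}U_n(X)e^{inp}\ :\ U_{-n}=\overline{U_n},\quad \|U\|_j:=\sum_{n\in\Z}\av n^4\|U_n\|_{E^j}<\infty\Big\}.
\]
Since $\chi^2-\chi$ has compact support, $E^j$ and $\cX^j$ are real Banach algebras, up to equivalence of norms. Elements of $\cX^j$ tend to $0$ as $X\to+\infty$ and to an even function of $p$ as $X\to-\infty$, uniformly in $p$.

Let $m_n$ be rational functions with $m_{-n}(\bar\zeta)=\overline{m_n(\zeta)}$, $m_n(0)\in\R$ and $|m_n(\zeta)|\le A\av\zeta^r$ for $|\Re\zeta|\le\beta$. If $j\ge1$ and $j+r\ge1$, the associated multiplier $m$ satisfies
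\begin{equation}\label{mult}
\|mU\|_j\le CA\,\|U\|_{j+r}.
\end{equation}
On $H^{j+r}_\beta$ this is Plancherel's theorem on the lines $\Re\zeta=\pm\beta$. For the far field we use
\[
m_n(\partial_X)\chi=m_n(0)\chi+\tilde m_n(\partial_X)\chi',\qquad \tilde m_n(\zeta)=\frac{m_n(\zeta)-m_n(0)}{\zeta},\qquad \chi'\in C_c^\infty .
\]

By \eqref{mult} and Lemma \ref{lem:sym}, $F$ and $F_\pi^0$ map bounded sets of $\cX^j$ to bounded sets of $\cX^{j+1}$, uniformly for bounded $\kappa$. Interpolating the bounds of the lemma gives
\[
|G_n-G_n^0|\le C\eps^{1/6}\av\zeta^{-1/2},\qquad |M_n-M_n^0|\le C\eps^{1/2}\av\zeta^{1/2}.
\]
Thus $G-G^0:\cX^1\to\cX^{3/2}$ and $M-M^0:\cX^{3/2}\to\cX^1$ have small norm. The dependence on $\pi$ is treated in the same way. As $F$ and $F^0_\pi$ are cubic, on each ball $\mathcal B\subset\cX^{3/2}$ we obtain
\begin{equation}\label{close}
\|F-F^0_\pi\|_{C^1(\mathcal B,\cX^{3/2})}\le C\eps^{1/6},\qquad
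\|F^0_\pi-F^0_{\pi'}\|_{C^1(\mathcal B,\cX^{3/2})}\le C|\pi-\pi'|^{1/2}.
\end{equation}

\subsection{Reduction theorems}

Every reduced front persists, and no transversality hypothesis is needed.

\begin{theorem}\label{thm:pers}
Let $\Pi\subset Q_\delta\times\R$ be compact, and suppose that a reduced front exists for each parameter in $\Pi$. Then there are $\eps_0>0$ and $C<\infty$ such that, whenever $\eps<\eps_0$ and $\pi\in\Pi$, the system \eqref{sys} has a modulating traveling front of the form \eqref{form}, where $(a,z)$ is a reduced front for $\pi$.
\end{theorem}
\begin{proof}
By compactness it suffices to treat $\pi$ near a given $\pi_0\in\Pi$. Let $(a,z)$ be a reduced front for $\pi_0$. Let $A(X)$ be the Jacobian of the first order system along this front, and let $A_\pm$ be its limits at $\pm\infty$. We choose $\beta\in(0,\beta_0]$ such that
\begin{itemize}
\item $a-\chi$ and $z$ belong to $H^j_\beta$ for all $j$,
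\item all eigenvalues of $A_+$ have real part less than $-\beta$,
\item no eigenvalue of $A_-$ has real part $\beta$.
\end{itemize}
Then $U_*=ae^{ip}+c.c.$ is a fixed point of $F^0_{\pi_0}$ in $\cX^{3/2}$.

\emph{Step 1: $I-DF^0_{\pi_0}(U_*)$ has a bounded right inverse $\mathcal R$ on $\cX^{3/2}$.}
Given $f\in\cX^{3/2}$, we seek a preimage of the form $f+(\psi e^{ip}+c.c.)$. Let $h\in E^{3/2}$ be the coefficient of $e^{ip}$ in $DN^0(U_*)f$. The equation for $\psi$ is
\[
\mathcal L\psi:=\ell_1^0(\partial_X)\psi-(\kappa z-|a|^2)\psi+2a\big(1+\kappa M_0(\partial_X)\big)\Re(\bar a\psi)=h .
\]
Since $\mathcal L\chi-2\chi\in H_\beta^{3/2}$, we may subtract a real multiple of $\chi$ from $\psi$ and assume $h\in H^{3/2}_\beta$. If $s>0$, we add the unknowns $\psi'$ and $\omega=2(1-M_0(\partial_X))\Re(\bar a\psi)$. The latter is the unique bounded solution of $s\omega'+4\omega=8\Re(\bar a\psi)$. Both for $s>0$ and for $s=0$, the equation then takes the form
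\[
Y'=A(X)Y+\tilde h,
\]
where $\tilde h$ is a constant linear image of $h$.

A linear system whose coefficients converge to a hyperbolic matrix has an exponential dichotomy on the corresponding half line \cite{Cop78}. We apply this to $A(X)-\beta$ on $(-\infty,0]$. The Green's function gives a solution with $e^{-\beta X}Y\in H^1(-\infty,0)$, depending linearly and boundedly on $h$. We continue this solution to $X>0$. As $A(X)+\beta$ converges to a stable matrix, $e^{\beta X}Y\in H^1(0,\infty)$, again with a bound in terms of $h$. Hence $\psi\in H^1_\beta$. Applying $G_1^0$ to the equation gives $\psi\in H_\beta^2$.

\emph{Step 2: contraction.}
For $\tilde F\in\{F,F^0_\pi\}$ consider the map
\[
f\longmapsto f-(I-\tilde F)(U_*+\mathcal Rf).
\]
For $\tilde F=F^0_{\pi_0}$ it vanishes at $f=0$ together with its derivative. By \eqref{close}, if $\eps$ and $|\pi-\pi_0|$ are small, both maps send a fixed small ball of $\cX^{3/2}$ into itself and have Lipschitz constant $1/2$ there. We obtain solutions $U=F(U)$ and $U^0=F^0_\pi(U^0)$ near $U_*$, with
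\[
\|U-U^0\|_{3/2}\le2\|\mathcal R\|\,\|F(U^0)-F^0_\pi(U^0)\|_{3/2}.
\]
By the smoothing property of $F$ and $F^0_\pi$, both solutions are uniformly bounded in every $\cX^j$. Lemma \ref{lem:sym} and \eqref{mult} therefore give
\begin{equation}\label{err}
\|U-U^0\|_{3/2}+\|M(U^2)-M^0((U^0)^2)\|_{3/2}\le C\eps .
\end{equation}

We have $U^0=\tilde ae^{ip}+c.c.$, where $\tilde a$ and $\tilde z=-M_0(\partial_X)|\tilde a|^2$ solve \eqref{red}. The limit of $\tilde a$ at $-\infty$ is a real zero of $a(1-a^2)$ close to $1$, so it equals $1$. Thus $(\tilde a,\tilde z)$ is a reduced front. The functions $U$ and $V=-\frac\kappa2M(U^2)$ are of class $C^4$ and solve \eqref{scaled}. They have limits as in \eqref{bc}, the limit of $U$ at $-\infty$ being close to $2\cos p$. Finally, \eqref{err} is the expansion \eqref{form}.
\end{proof}

For the nonexistence result we need a converse.

\begin{theorem}\label{thm:conv}
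Fix $\gamma>-3$, $c_0>0$ and $K<\infty$. Suppose that, along a sequence $\eps\to0$, there are modulating traveling fronts with $k=1$, $c=c_0\eps$ and $\sup|u|\le K\eps$. Then for each $r\in(0,1)$ the system \eqref{red} with $s=4/c_0^2$ and $\tau=0$ has a solution such that $(a,a',z)$ is bounded on $\R$ and
\begin{equation}\label{exit}
\big||a(X)|-1\big|\le r\ \text{ for }X\le0,\qquad \big||a(0)|-1\big|=r .
\end{equation}
\end{theorem}
\begin{proof}
We take $\delta=\min\{c_0,1\}$. Let $\|f\|_{\mathrm{ul}}$ be the supremum over $l\in\Z$ of the $L^2$ norm of $f$ on $(l,l+1)\times(0,2\pi)$. If $|m_n|\le A$ for $|\Re\zeta|\le\beta_0$, then $\|mf\|_{\mathrm{ul}}\le CA\|f\|_{\mathrm{ul}}$. To see this, apply Plancherel's theorem with the weights $e^{\pm\beta_0(X-l)}$ to each piece $f\mathbf 1_{[l,l+1)}$, and sum the resulting geometric series.

The rescaled profiles $U$ are uniformly bounded. By \eqref{mean}, we have $(s\partial_X+4)V_0=-\frac\kappa2s\,\partial_X(U^2)_0$. The symbols $s\zeta+4$, $D_n^2+\lambda\zeta$ for $n\ne0$, and $\ell_n$ have no zeros on the imaginary axis. So the corresponding equations have at most one tempered solution, and it follows that $V=-\frac\kappa2M(U^2)$ and $U=G\,N(U)$. Lemma \ref{lem:sym} now gives
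\[
\|V\|_{\mathrm{ul}}+\|\partial_XU\|_{\mathrm{ul}}\le C,\qquad \|U-(U_1e^{ip}+c.c.)\|_{\mathrm{ul}}\le C\eps .
\]
By Lemmas \ref{lem:mean} and \ref{lem:per}, $|U_1(-\infty)|=1+\cO(\eps^2)$, while $U_1(+\infty)=0$. We translate each profile so that $X=0$ is the first point at which $||U_1|-1|=r$.

Along a subsequence, $U_1\to a$ locally uniformly, $U\to ae^{ip}+c.c.$ boundedly and in $L^2_{\mathrm{loc}}$, and $V$ converges weakly in $L^2_{\mathrm{loc}}$. This suffices to pass to the limit, in the sense of distributions, in each Fourier mode of the differential equations. The limit of $V$ is $\kappa(z-\Re(a^2e^{2ip}))$ with $z=-M_0(\partial_X)|a|^2$. The coefficients of the polynomial $\ell_1$ converge to those of $\ell_1^0$, by \eqref{ell1}. Hence $(a,z)$ solves \eqref{red} and satisfies \eqref{exit}. Since $a$ is bounded, \eqref{red} shows that $z$ and $a'$ are bounded too.
\end{proof}

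\section{Reduced equations and heteroclinic connections}\label{sec:ode}

For $s=0$, a reduced front is given explicitly by
\begin{equation}\label{explicit}
a(X)=\big(1+e^{2X/(1+\tau^2)}\big)^{-(1-i\tau)/2},\qquad z=0 .
\end{equation}
From now on let $s>0$, and put
\[
\sigma=s^{-1/2}=\frac{c}{2\sqrt\lambda},\qquad\theta=\sigma\tau,\qquad d=3\kappa-1 .
\]
Note that $c_\gamma=d/\kappa$ for $\gamma>3/5$. The original time does not occur in this section, so we write $t=\sigma X$ and let primes denote $t$-derivatives. With $\rho=|a|^2$ and $z=w-\rho$, the system \eqref{red} reads
\begin{equation}\label{ode}
a''+(\sigma+i\theta)a'+(1-\rho+\kappa z)a=0,\qquad w'=4\sigma(\rho-w).
\end{equation}

\subsection{Energy identities and the departing orbit}

Let $P=|a'|^2$ and $y=1-\rho$. Then
\begin{equation}\label{basic}
P'=-2\sigma P+(y+\kappa z)y',\qquad z'=y'-4\sigma z,\qquad |y'|\le2\sqrt{\rho P}.
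\end{equation}
The parameter $\theta$ does not appear here. The function $H=\frac12P-\frac14y^2-\frac\kappa4z^2$ satisfies
\begin{equation}\label{H}
H'=-\sigma P+2\kappa\sigma z^2,\qquad\text{or equivalently}\qquad H'+2\sigma H=\frac\sigma2\big(3\kappa z^2-y^2\big).
\end{equation}

Linearizing \eqref{ode} at $(a,a',w)=(1,0,1)$, we find that $\mu>0$ is an eigenvalue if
\begin{equation}\label{char}
\mu^2+\sigma\mu+\frac{\theta^2\mu}{\mu+\sigma}=2+2\kappa f,\qquad f:=\frac{\mu}{\mu+4\sigma}\in(0,1).
\end{equation}
The eigenvector has $y\ne0$ and $z=fy$. Comparing $\mu=0$ with $\mu\to\infty$ shows that \eqref{char} has a positive root, and we fix one. There is a solution $\Gamma$ of \eqref{ode} that converges to $(1,0,1)$ along this eigenvector, with
\begin{equation}\label{depart}
y=e^{\mu t}(1+o(1)),\qquad z=fe^{\mu t}(1+o(1)),\qquad a'\ne0\qquad\text{as }t\to-\infty .
\end{equation}
This is the usual construction: one chooses $\mu'\in(\mu,2\mu)$ different from the real parts of all eigenvalues, and finds the remainder $\cO(e^{\mu't})$ by a contraction argument on a half line. Along $\Gamma$, the value $w(t)$ is a weighted average of the past values of $\rho$. In particular, $0\le w\le1$ as long as $\rho\le1$.

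\subsection{Construction of a heteroclinic orbit}

As the origin is a sink, $\Gamma$ is a reduced front as soon as it converges to the origin.

\begin{lem}\label{lem:lyap}
If $\kappa\le2\sigma^2$, then $\Gamma$ converges to the origin, for every $\theta\in\R$.
\end{lem}
\begin{proof}
Let $W=\frac12P-\frac14y^2+\frac{|\kappa|}4z^2$. If $\kappa\le0$, then $W=H$ and $W'\le-\sigma P$ by \eqref{H}. If $\kappa>0$, then \eqref{basic} gives
\[
W'=-\sigma P+\kappa zy'-2\kappa\sigma z^2\le-\sigma P\Big(1-\frac{\kappa\rho}{2\sigma^2}\Big).
\]
In both cases $W'\le-\sigma yP$ as long as $y\ge0$. Since $W(-\infty)=0$, it follows from \eqref{depart} that $W<0$ near $-\infty$. But $W<0$ forces $y\ne0$. Hence $W$ is nonincreasing for all time, $\Gamma$ is bounded, and $y$ is bounded below by a positive constant for large $t$. On the $\omega$-limit set $W$ is constant, so $P=0$ there. Thus along each orbit in this set $a$ is constant, $z=0$ and $ay=0$. This leaves only the origin.
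\end{proof}

For fixed $\kappa>0$, this argument fails when $\sigma$ is small. The next lemma covers all $\sigma>0$ if $0<\kappa\le1/3$.

\begin{lem}\label{lem:slide}
If $0<\kappa<1$ and $d<2\sigma\sqrt{1-\kappa}$, then $\Gamma$ converges to the origin, for every $\theta\in\R$.
\end{lem}
\begin{proof}
For a level $R\in(0,1]$ we write, in this proof only,
\[
y=R-\rho,\qquad m=R-w,\qquad b=1-R .
\]
Then $z=y-m$, $m'=4\sigma z$, and $P'=-2\sigma P+(b+(1+\kappa)y-\kappa m)y'$. Define
\[
\cE=P-y\Big(b+\frac{1+\kappa}2y-\kappa m\Big),\qquad \Theta=b+\kappa m-\frac d2y .
\]
Differentiation gives $\cE'=-2\sigma P+4\sigma\kappa yz$, that is,
\begin{equation}\label{E}
\cE'+2\sigma\cE=-2\sigma y\,\Theta .
\end{equation}
We consider the open sets
\[
\Omega_R=\{y>0,\ m>0,\ \Theta>0,\ \cE<0\}.
\]

\emph{Step 1: $\Omega_R$ is forward invariant.} We first claim that
\begin{equation}\label{star}
y>0,\quad m\ge0,\quad \cE\le0,\quad\Theta=0\qquad\Longrightarrow\qquad\Theta'>0 .
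\end{equation}
At such a point $d\ge0$ and $2\kappa z=(1-\kappa)y+2b>0$. The inequality $\cE\le0$ becomes $P\le2\kappa yz$, so that $P\le4\kappa^2z^2/(1-\kappa)$. Since $\rho\le1$, we have $|y'|\le2\sqrt P$. Therefore
\[
\Theta'=4\sigma\kappa z-\frac d2y'\ge2\kappa z\Big(2\sigma-\frac{d}{\sqrt{1-\kappa}}\Big)>0,
\]
which proves \eqref{star}. Now suppose that an orbit leaves $\Omega_R$ for the first time. At that time $\cE<0$ by \eqref{E}. Hence $y>0$, because $\cE=P\ge0$ where $y=0$. Also $m>0$, because $m'+4\sigma m=4\sigma y$. So $\Theta$ must vanish, and this contradicts \eqref{star}.

\emph{Step 2: $\Gamma$ lies in $\Omega_1$.} For $R=1$, the expansion \eqref{depart} gives $y>0$, $m>0$ and
\[
\Theta=\big(\tfrac12(1-\kappa)-\kappa f+o(1)\big)e^{\mu t}\qquad\text{as }t\to-\infty .
\]
Suppose that $2\kappa f\ge1-\kappa$. Then $1+\kappa f\le\kappa(1+3f)$ and $0<1-f\le d/(2\kappa)$. Since $\sigma=\mu(1-f)/(4f)$, equation \eqref{char} yields
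\[
\mu^2\,\frac{1+3f}{4f}=\mu^2+\sigma\mu\le2\kappa(1+3f),
\]
so $\mu^2\le8\kappa f$. Consequently
\[
\sigma^2=\frac{\mu^2(1-f)^2}{16f^2}\le\frac{d^2}{8\kappa f}\le\frac{d^2}{4(1-\kappa)}.
\]
As $d>0$, this contradicts the hypothesis. Hence $\Theta>0$ near $-\infty$, and integrating \eqref{E} from $-\infty$ gives $\cE<0$ there. By Step 1, $\Gamma$ stays in $\Omega_1$. In particular, it is bounded.

\emph{Step 3: sliding.} Let $R_*$ be the infimum of those $R\in(0,1]$ for which $\Gamma$ meets $\Omega_R$. The inequalities defining $\Omega_R$ are strict and continuous in $R$, so $R_*<1$. Suppose that $R_*>0$, and take $R=R_*$. By Step 1, the inequalities
\[
y\ge0,\qquad m\ge0,\qquad\Theta\ge0,\qquad\cE\le0
\]
hold on the $\omega$-limit set of $\Gamma$. Consider a complete orbit in this set. If $y\equiv0$ along it, then $P\equiv0$, and the orbit is an equilibrium with $0<|a|^2=R_*<1$. There is no such equilibrium. So $y>0$ at some time.

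At that time the other three inequalities are strict as well, because a function of one sign has vanishing derivative at each of its zeros. Indeed, $m=0$ would give $m'=4\sigma y>0$, and $\Theta=0$ would give $\Theta'>0$ by \eqref{star}. Once $\Theta>0$ is known, $\cE=0$ would give $\cE'<0$ by \eqref{E}. Thus the $\omega$-limit set meets the open set $\Omega_{R_*}$, and so does $\Gamma$. Then $\Gamma$ meets $\Omega_R$ for some $R<R_*$, which is a contradiction.

Hence $R_*=0$. In $\Omega_R$ we have $\rho<R$, $w<R$ and $P<2R$. By Step 1, $\Gamma$ converges to the origin.
\end{proof}

\subsection{Nonexistence of slow connections}

We now show that, for $\kappa>1/3$ and small $\sigma$, the amplitude swings past $a=-1$ and escapes.

\begin{lem}\label{lem:over}
Let $\theta=0$, $1/3<\kappa\le2$ and $0<\sigma\le d/(100\kappa)$. For sufficiently small $r>0$, no solution of \eqref{ode} is bounded on $\R$ and satisfies \eqref{exit}.
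\end{lem}
\begin{proof}
\emph{Step 1: reduction to two orbits.} Consider such a solution. The function $J=\Im(\bar aa')$ is bounded and satisfies $J'=-\sigma J$, so $J=0$. After a rotation we may assume $a(0)>0$. Then $a'(0)$ is real, and hence $a$ is real. For $t\le0$ we have $|a-1|\le r$. The formulas
\[
w(t)=4\sigma\int_{-\infty}^te^{-4\sigma(t-t')}\rho\,dt',\qquad a'(t)=-\int_{-\infty}^te^{-\sigma(t-t')}(y+\kappa z)a\,dt'
\]
show that $|w-1|+|a'|\le Cr$ there, with $C=C(\sigma,\kappa)$. The characteristic polynomial of the real system at $(1,0,1)$ is
\[
\mu^3+5\sigma\mu^2+(4\sigma^2-2-2\kappa)\mu-8\sigma .
\]
It has a positive root. The other two roots have negative sum and positive product, so they are stable. For small $r$, our solution is therefore one of the two branches of the one-dimensional unstable manifold. It remains to show that neither branch is bounded.

\emph{Step 2: an escape criterion.} Suppose that at some time
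\begin{equation}\label{escape}
|a|\ge1,\qquad aa'>0,\qquad z<0 .
\end{equation}
By symmetry let $a>0$. As long as $a'>0$, we have $z'+4\sigma z=y'<0$, so $z$ stays negative and $a''+\sigma a'=-(y+\kappa z)a\ge(a^2-1)a$. Hence $a'$ stays positive, $a''+\sigma a'$ is eventually bounded below by a positive constant, and $a$ is unbounded. The branch with $a>1$ satisfies \eqref{escape} near $-\infty$, since $z=(f+o(1))y$ there. It is thus unbounded.

\emph{Step 3: the branch $\Gamma$ gains energy.} Put $q=-a$, $m=1-w$ and $B=\sqrt{(1+\kappa)/2}$. Then $y=1-q^2$, $z=y-m$ and $0.8<B\le\sqrt{3/2}$. Note that $\sigma\le1/40$. Equation \eqref{char} gives $\mu>1$. So $f>1-4\sigma$ and
\[
3\kappa f^2>1+d-24\kappa\sigma>1 .
\]
By \eqref{H} and \eqref{depart}, $H>0$ near $-\infty$. Let $(-\infty,t_1)$ be the maximal interval on which $H>0$ and $|q|<1$. On this interval $m>0$ and
\[
q'^2=P>\tfrac12(y^2+\kappa z^2).
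\]
Thus $q$ is increasing, $q'\ge y/\sqrt2$, and $q'\ge Bz$ because $z<y$. It follows that $dm/dq=4\sigma z/q'\le4\sigma/B$, and so $m\le4\sigma(1+q)/B$. Since $24\kappa\sigma/B\le0.3\,d$, we obtain
\[
3\kappa z^2-y^2\ge y\,(d\cdot y-6\kappa m)\ge d\cdot y\,(1+q)(0.7-q).
\]
We integrate \eqref{H}, using $q$ as the variable of integration:
\begin{equation}\label{gain}
\frac{2}{\sigma d}\,e^{2\sigma t}H(t)\ge\int_{-1}^{q(t)}e^{2\sigma t(q)}(1+q)(0.7-q)\,\frac{y}{q'}\,dq .
\end{equation}
In particular, $H$ cannot vanish while $q\le0.7$. As $q'\ge y/\sqrt2$, the orbit reaches $q=0$, and we shift time so that this happens at $t=0$.

\emph{Step 4: the gain exceeds the loss.} For $q\le0$ we have $y'\ge0$, and \eqref{basic} gives $P'\le(1+\kappa)yy'$. Hence $y/q'\ge1/B\ge\sqrt{2/3}$ for $q\le0$. Next,
\[
\frac{d}{dt}\log\frac{1+q}{1-q}=\frac{2q'}{y}\ge\sqrt2,\qquad\text{and}\qquad\sqrt2\,\sigma\le\frac1{10}.
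\]
This implies
\begin{equation}\label{weights}
e^{2\sigma t}\ge\Big(\frac{1+q}2\Big)^{1/10}\ \text{ for }q\le0,\qquad e^{2\sigma t}\le\Big(\frac2{1-q}\Big)^{1/10}\ \text{ for }q\ge0 .
\end{equation}
For $0\le t<t_1$, we discard the positive contribution of $0\le q\le0.7$ in \eqref{gain}. The right side is then at least $I_1-I_2$, where
\begin{align*}
I_1&=\sqrt{\frac23}\int_0^1\Big(\frac\vartheta2\Big)^{1/10}\vartheta\,(1.7-\vartheta)\,d\vartheta=\sqrt{\frac23}\;2^{-1/10}\Big(\frac{1.7}{2.1}-\frac1{3.1}\Big)>0.35,\\
I_2&=2\sqrt2\int_0^{0.3}\Big(\frac2\vartheta\Big)^{1/10}(0.3-\vartheta)\,d\vartheta=\frac{2^{1.6}\cdot0.3^{1.9}}{0.9\cdot1.9}<0.2 .
\end{align*}
Therefore $e^{2\sigma t}H\ge\sigma d/20$ on $[0,t_1)$. Together with \eqref{weights}, this gives
\[
q'^2\ge2H\ge\frac{\sigma d}{10}\Big(\frac{1-q}2\Big)^{1/10}.
\]
So $t_1$ is finite and $H(t_1)>0$. By maximality $q(t_1)=1$. At that time $q'>0$ and $z=-m<0$. This is \eqref{escape}, and $\Gamma$ is unbounded.
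\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We may assume $\delta\le1$. We regard $c_\gamma$ as the continuous function of $\kappa\le2$ that equals $0$ for $\kappa\le1/3$ and $d/\kappa$ otherwise. Under \eqref{speed}, the parameter $\pi$ lies in the compact set
\[
\Pi=\Big\{(s,\tau,\kappa)\ :\ (s,\tau)\in Q_\delta,\quad \tfrac{2\gamma_0}{3+\gamma_0}\le\kappa\le2,\quad s\min\{c_\gamma/2,1\}^2\le1\Big\}.
\]
We check that a reduced front exists at each point of $\Pi$. For $s=0$ we use \eqref{explicit}. Let $s>0$. If $\kappa\le0$ or $\sigma\ge1$, Lemma \ref{lem:lyap} applies. If $0<\kappa\le1/3$, Lemma \ref{lem:slide} applies. In the remaining case $\kappa>1/3$ and $\sigma\ge d/(2\kappa)$, and there are two possibilities.
\begin{itemize}
\item If $\kappa\le3/5$, then $\kappa<\sqrt{1-\kappa}$. Hence $d<2\sigma\sqrt{1-\kappa}$, and Lemma \ref{lem:slide} applies.
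\item If $3/5\le\kappa\le2$, then $d^2\ge2\kappa^3$. Indeed, $d^2/\kappa^3$ increases up to $\kappa=1$, decreases afterwards, and exceeds $2$ at both endpoints. Hence $2\sigma^2\ge\kappa$, and Lemma \ref{lem:lyap} applies.
\end{itemize}
Theorem \ref{thm:pers} now gives the fronts. If $k=1$, then $\theta=0$, and $a$ is real up to a constant phase by Step 1 of the proof of Lemma \ref{lem:over}. The phase is trivial because $a(-\infty)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Part (i) was proved in Section \ref{sec:per}. In part (ii) we have $\theta=0$, $1/3<\kappa<2$ and $\sigma=c_0/2\le d/(100\kappa)$. If such fronts existed along a sequence $\alpha\to0$, Theorem \ref{thm:conv} would contradict Lemma \ref{lem:over}.
\end{proof}

Corollary \ref{cor} follows from the two theorems, with $\lambda=\alpha$ and $\delta=c_0/\sqrt{\alpha_0}$.

\section{Discussion}\label{sec:disc}

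\paragraph{The transition speed.}
For $\gamma>3/5$, $k=1$ and $c=c_0\sqrt\alpha$, we leave open the window $c_\gamma/50<c_0<\min\{c_\gamma,2\}$. The constants are not optimized. Theorems \ref{thm:pers} and \ref{thm:conv} apply in this window as well: small fronts exist if the orbit $\Gamma$ of the real three-dimensional system \eqref{ode} tends to the origin, and they do not exist if it is unbounded. We expect a single transition, at which $\Gamma$ connects $a=1$ to $a=-1$. We have not proved this. A proof would have to exclude, in particular, that $\Gamma$ approaches a periodic orbit.

\paragraph{Other scalings.}
Theorem \ref{thm:non}(ii) concerns fronts whose amplitude is comparable to that of the pattern. It does not exclude fronts with a much larger amplitude at the interface. Also, $\alpha_*$ depends on $\delta$ in Theorem \ref{thm:ex}, so the limit $c\to0$ at fixed $\alpha$ is not covered.

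\paragraph{Stability.}
We make no claim about stability. Modulating fronts of the scalar Swift--Hohenberg equation were shown to be nonlinearly stable in \cite{ES02}, and sufficiently fast fronts of the amplitude system were treated in \cite{Hil21}. The front selected by localized initial data is conjectured to be determined by marginal stability, see \cite{AHS25}. Theorem \ref{thm:ex} provides a front with the linearly predicted speed and wave number for every $\gamma>-3$. Whether this front is selected is open.

\appendix
\section{Estimates for the symbols}\label{app}

We prove Lemma \ref{lem:sym}. The constants $C$ and $c_1>0$ depend only on $\delta$. We use $\lambda\le\eps^2$, $|1-k^2|\le\eps$, $\eta\le\eps/\delta$ and $\eta^2/\lambda=s/4$. Write $\zeta=h+i\nu$ with $|h|\le\beta_0\le1$, and put $K=\eta\nu+nk$ and $g=1-K^2$. Then
\[
D_n^2=-K^2+\varrho,\qquad \varrho=2iK\eta h+\eta^2h^2 .
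\]

\subsection{The symbols $G_n$}
Expanding the square gives
\begin{equation}\label{ell1}
\ell_1(\zeta)-\ell_1^0(\zeta)=\frac s4\,\zeta^2\big[6(1-k^2)+4ik\eta\zeta+\eta^2\zeta^2\big]=\cO\big(\eps\av\zeta^4\big),
\end{equation}
and the case $n=-1$ follows by conjugation. On the imaginary axis,
\[
\ell_n(i\nu)=-i\nu+\frac{g^2-\alpha}{\lambda},\qquad\text{so}\qquad|\ell_n(i\nu)|\ge|\nu| .
\]
For $n=\pm1$ and $|\nu|\le1$, \eqref{ell1} gives $|\ell_n(i\nu)+1|\le C|\nu|$. For $n\ne\pm1$, either $\eta|\nu|\ge1/4$, and then $|\nu|\ge\delta/(4\eps)$, or $|g|\ge1/2$, and then $|\ell_n(i\nu)|\ge1/(8\eps^2)$. Hence
\begin{equation}\label{low}
|\ell_{\pm1}(i\nu)|\ge c_1\av\nu,\qquad |\ell_n(i\nu)|\ge c_1\big(|\nu|+\eps^{-1}\big)\quad(n\ne\pm1).
\end{equation}
To leave the axis, note that $|\varrho|\le C|h|\eta(1+|g|^{1/2})$ and $g^2\le\eps^2(1+|\ell_n(i\nu)|)$. Since $\eta/\lambda=1/c\le1/(\delta\eps)$, we get
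\[
|\ell_n(\zeta)-\ell_n(i\nu)|\le|h|+\frac{|2g\varrho+\varrho^2|}{\lambda}
\le C|h|\Big(1+\frac{|g|+|g|^{3/2}}{\delta\eps}\Big)\le C|h|\big(1+|\ell_n(i\nu)|\big).
\]
For small $\beta_0$, the bounds \eqref{low} therefore hold in the whole strip, with $c_1$ halved. Similarly, $|\ell^0_{\pm1}(i\nu)|\ge c_1\av\nu$ and $|\ell^0_{\pm1}(\zeta)-\ell^0_{\pm1}(i\nu)|\le C|h|\av\nu$, uniformly on $Q_\delta$. This proves the bounds on $G_n$ and $G_n^0$.

For $n=\pm1$, the bound on $G_n-G_n^0=(\ell_n^0-\ell_n)/(\ell_n\ell_n^0)$ follows from \eqref{ell1}. For the other $n$ it follows from $|G_n|\le C\eps$. The Lipschitz bound holds because the derivatives of $\ell^0_{\pm1}$ in $s$ and $\tau$ are at most $\av\zeta^2$ in modulus.

\subsection{The symbols $M_n$}
If $\beta_0\le\delta^2/2$, then $|s\zeta+4|\ge2$ in the strip. So $M_0=1-4/(s\zeta+4)$ is bounded, and $|\partial_sM_0|\le|\zeta|$.

Let $n\ne0$ and $\Delta_n(\zeta)=D_n^2+\lambda\zeta$, so that $\Delta_n(i\nu)=-K^2+i\lambda\nu$. Either $|K|\ge1/2$, or $\eta|\nu|\ge1/4$ and then $\lambda|\nu|\ge c/4\ge\delta\eps/4$. Thus $|\Delta_n(i\nu)|\ge c_1(K^2+\eps)$. Moreover,
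\[
|\Delta_n(\zeta)-\Delta_n(i\nu)|\le|h|\,(K^2+2\eta^2+\lambda)\le C|h|\,(K^2+\eps).
\]
For small $\beta_0$ we conclude that $|\Delta_n(\zeta)|\ge\frac12c_1(K^2+\eps)$ in the strip. Since $|D_n^2|\le K^2+\eta^2$, this gives $|M_n|\le C$ and $|1-M_n|=\lambda|\zeta|/|\Delta_n|\le C\eps|\zeta|$. \qed

\begin{thebibliography}{LMKM18}

\bibitem[AHS25]{AHS25} M.~Avery, M.~Holzer, and A.~Scheel. Selection mechanisms in front invasion. arXiv:2512.07764, 2025.

\bibitem[CE86]{CE86} P.~Collet and J.-P. Eckmann. The existence of dendritic fronts. \emph{Comm. Math. Phys.}, 107:39--92, 1986.

\bibitem[Che96]{Che96} X.~Chen. Lorenz equations. Part I: Existence and nonexistence of homoclinic orbits. \emph{SIAM J. Math. Anal.}, 27:1057--1069, 1996.

\bibitem[Cop78]{Cop78} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Mathematics 629. Springer, 1978.

\bibitem[DSSS03]{DSSS03} A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider. Propagation of hexagonal patterns near onset. \emph{European J. Appl. Math.}, 14:85--110, 2003.

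\bibitem[ES02]{ES02} J.-P. Eckmann and G.~Schneider. Non-linear stability of modulated fronts for the Swift--Hohenberg equation. \emph{Comm. Math. Phys.}, 225:361--397, 2002.

\bibitem[EW91]{EW91} J.-P. Eckmann and C.~E. Wayne. Propagating fronts and the center manifold theorem. \emph{Comm. Math. Phys.}, 136:285--307, 1991.

\bibitem[FH15]{FH15} G.~Faye and M.~Holzer. Modulated traveling fronts for a nonlocal Fisher--KPP equation: a dynamical systems approach. \emph{J. Differential Equations}, 258:2257--2289, 2015.

\bibitem[Hil20]{Hil20} B.~Hilder. Modulating traveling fronts for the Swift--Hohenberg equation in the case of an additional conservation law. \emph{J. Differential Equations}, 269, 2020. arXiv:1811.12178.

\bibitem[Hil21]{Hil21} B.~Hilder. Nonlinear stability of fast invading fronts in a Ginzburg--Landau equation with an additional conservation law. \emph{Nonlinearity}, 34, 2021.

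\bibitem[Hil22]{Hil22} B.~Hilder. Modulating traveling fronts in a dispersive Swift--Hohenberg equation coupled to an additional conservation law. \emph{J. Math. Anal. Appl.}, 513, 2022. arXiv:2110.10715.

\bibitem[HJ25]{HJ25} B.~Hilder and J.~Jansen. Fast-moving pattern interfaces close to a Turing instability in an asymptotic model for the three-dimensional B\'enard--Marangoni problem. \emph{J. Nonlinear Sci.}, 35, 2025. arXiv:2410.02708.

\bibitem[HJ26]{HJ26} B.~Hilder and J.~Jansen. Slow-moving pattern interfaces in general directions for a two-dimensional Swift--Hohenberg-type equation. arXiv:2604.09530, 2026.

\bibitem[HS99]{HS99} M.~H\u{a}r\u{a}gu\c{s}-Courcelle and G.~Schneider. Bifurcating fronts for the Taylor--Couette problem in infinite cylinders. \emph{Z. Angew. Math. Phys.}, 50:120--151, 1999.

\bibitem[LMKM18]{LMKM18} G.~A. Leonov, R.~N. Mokaev, N.~V. Kuznetsov, and T.~N. Mokaev. Homoclinic bifurcations of the merging strange attractors in the Lorenz-like system. arXiv:1802.07694, 2018.

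\bibitem[MC00]{MC00} P.~C. Matthews and S.~M. Cox. Pattern formation with a conservation law. \emph{Nonlinearity}, 13:1293--1320, 2000.

\bibitem[MY18]{MY18} R.~Monteiro and N.~Yoshinaga. The Swift--Hohenberg equation under directional-quenching: finding heteroclinic connections using spatial and spectral decompositions. arXiv:1811.11890, 2018.

\bibitem[ST19]{ST19} A.~Scheel and T.~Tao. Bifurcation to coherent structures in nonlocally coupled systems. \emph{J. Dynam. Differential Equations}, 31:1107--1127, 2019.

\end{thebibliography}
\end{document}
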